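\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newcommand{\Cx}{\mathbb C}
\newcommand{\Px}{\mathbb P}
\newcommand{\Qx}{\mathbb Q}
\newcommand{\Zx}{\mathbb Z}
\newcommand{\Os}{\mathscr O}
\newcommand{\Rs}{\mathscr R}
\newcommand{\Vs}{\mathscr V}
\newcommand{\Xs}{\mathscr X}
\newcommand{\Ys}{\mathscr Y}
\newcommand{\Dd}{\mathbf D}
\newcommand{\Ld}{\mathbf L}
\newcommand{\Rd}{\mathbf R}
\newcommand{\kk}{\mathbf k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Sg}{\mathrm{Sg}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bPsi}{\overline{\Psi}}
\newcommand{\bPhi}{\overline{\Phi}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
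\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title[Landau-Ginzburg models without crepant resolutions]{McKay correspondence for Landau-Ginzburg models without crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The McKay correspondence for Landau-Ginzburg models is usually deduced from a derived equivalence between an orbifold $[\Cx^n/G]$ and a crepant resolution. We show that a weaker condition governs it: the discrepancy divisor must avoid the singular locus of the zero fiber of the superpotential. This condition is necessary for every finite $G\subset\SL(n,\Cx)$. For projective resolutions it is sufficient if the junior elements of $G$ are central, in particular if $G$ is abelian. For arbitrary $G$ it implies that each category of D-branes is a generalized orbifold of the other. We also determine how the correspondence depends on the superpotential.
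\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find the right hypothesis for the McKay correspondence for Landau-Ginzburg models. We first recall what is known.

Let $G\subset\SL(n,\Cx)$ be a finite group acting on $M=\Cx^n$, let $X=M/G$, and let $\tau\colon Y\to X$ be a resolution, that is, a proper birational morphism from a smooth variety. A nonzero invariant polynomial $f$ with $f(0)=0$ induces a function $g$ on $Y$. Write $M_0$ and $Y_0$ for the zero fibers of $f$ and $g$. Following Orlov \cite{Or04}, the D-branes of the two Landau-Ginzburg models form the categories of singularities $\Dd^G_\Sg(M_0)$ and $\Dd_\Sg(Y_0)$. Quintero V\'elez \cite[Assertion~1.2]{QV} predicted that they are equivalent whenever $\tau$ is crepant. He proved this when $G$ acts freely outside the origin, $f$ has an isolated critical point and $Y$ is the main component of $G\text{-Hilb}(M)$, under the following assumption.

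\begin{itemize}
\item[(A)] $\tau$ is a crepant resolution, and the universal family induces an equivalence $\Psi\colon\Dd^G(M)\to\Dd(Y)$ of bounded derived categories.
\end{itemize}

Mehrotra \cite{Meh} had obtained an embedding in this situation. Baranovsky and Pecharich \cite{BP} then showed that any derived equivalence with kernel on the fiber product over $X$ descends to the categories of singularities. Their result covers crepant resolutions for which the derived McKay correspondence is available, such as those of \cite{BKR,BK,Kaw}. Hirano \cite{Hir} extended this to gauged models, and Ionov \cite{Ion} related it to orbifold equivalence. All of these results begin with a derived equivalence. In \cite{QV} it is asked how far the correspondence for Landau-Ginzburg models really depends on one.

The answer turns out to vary with the superpotential. Let $K=K_{Y/X}$ be the discrepancy divisor. It is effective because $X$ has canonical singularities. We replace crepancy by the condition
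\begin{itemize}
\item[(C)] $\Supp K\cap\Sing(Y_0)=\varnothing$.
\end{itemize}
By a \emph{McKay functor} we mean a functor $\Dd^G(M)\to\Dd(Y)$ which is linear over $X$ and is an equivalence at the generic point of $X$ (Definition~\ref{dfn:mckay}). Such functors exist for every $Y$, and the functor in (A) is one. Each McKay functor $\Psi$ induces a functor $\bPsi\colon\Dd^G_\Sg(M_0)\to\Dd_\Sg(Y_0)$. Let $\mm$ be the ideal of the origin in the ring of invariants, and let $[f]$ be the class of $f$ in $\mm/\mm^2$. The main result is the following.

\begin{thm}\label{main}
Let $G\subset\SL(n,\Cx)$ be any finite group, $\tau\colon Y\to X$ any resolution, and $f\in\mm$ nonzero.
\begin{enumerate}
\item[(a)] If $\bPsi$ is essentially surjective for some McKay functor $\Psi$, then \textup{(C)} holds.
\item[(b)] Suppose that \textup{(C)} holds and that $\Sing(Y_0)$ has a quasi-projective neighborhood in $Y$. Suppose also that $n\leq3$, or that every junior element whose divisor meets $\Sing(Y_0)$ is central in $G$. Then there is a McKay functor $\Psi$ for which $\bPsi$ is an equivalence.
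\item[(c)] Suppose only that \textup{(C)} holds. For every McKay functor, $\bPsi$ has a two-sided adjoint $\bPhi$, and the identity functors are direct summands of $\bPhi\,\bPsi$ and $\bPsi\,\bPhi$. After idempotent completion, each of $\Dd_\Sg(Y_0)$ and $\Dd_\Sg^G(M_0)$ is the category of modules over a separable monad on the other.
\item[(d)] To each McKay functor $\Psi$ is attached a closed cone $\Vs\subset\mm/\mm^2$, independent of $f$, with the following property. If $M_0$ is smooth outside the origin, then $\bPsi$ is an equivalence if and only if \textup{(C)} holds and $[f]\notin\Vs$.
\item[(e)] If $f\in\mm^2$ and $\bPsi$ is an equivalence, then $\tau$ is crepant and $\Psi$ is an equivalence over a neighborhood of the origin of $X$.
\end{enumerate}
\end{thm}

Thus (C) is necessary and sufficient when $G$ is abelian and $\tau$ is projective. It can hold when $X$ has no crepant resolution at all. We give an example in which both parts of (A) fail and the functor of \cite{QV} is nevertheless an equivalence, and a family of examples with non-abelian groups. These actions are not free outside the origin, and for $G$-Hilbert schemes this is unavoidable (Corollary~\ref{cor:hilb}).

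Part (c) is a McKay correspondence up to generalized orbifolds, in the spirit of Carqueville and Runkel \cite{CR}. It holds for every group and every crepant resolution, projective or not. For quadratic superpotentials we deduce an actual equivalence, again for every group and every crepant resolution (Theorem~\ref{thm:quadratic}).

We do not prove the prediction of \cite{QV} for arbitrary $G$ and $f$. Part (e) shows what that would involve: a proof by McKay functors for a single $f\in\mm^2$ would establish the derived McKay correspondence near the origin.

Several ideas are borrowed. The passage to fibers is that of \cite{QV,BP}. The splitting argument of Section~\ref{sec:adj} is a computation of quantum dimensions as in \cite{CR}, and is related to the splitting criterion of Kov\'acs \cite{Kov}. The cone $\Vs$ is a support variety in the sense of \cite{AB}. Section~\ref{sec:phases} uses the Cox ring construction of \cite{Yam} and the window method of \cite{Kaw,HHP,Seg,HL}.

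\section{Linear functors and categories of singularities}\label{sec:lin}

In this section we fix notation and collect the formal properties that we need.

Put $S=\Cx[M]$, $R=S^G$ and $A=S*G$. A \emph{model} of $X$ is a smooth separated Deligne-Mumford quotient stack $\Ys$ with a proper birational morphism to $X$. Resolutions are models, and so is $[M/G]$. The bounded derived category $\Dd(\Ys)$ of coherent sheaves consists of the compact objects of $\Dd_\qc(\Ys)$. For $[M/G]$ it is $\Dd^G(M)=\Perf(A)$. We regard these as $R$-linear dg categories. Thus $R$-linear functors and their natural transformations are understood at the dg level. They are described by kernels on the derived fiber product over $X$ \cite[Theorem~1.2]{BFN}.

Let $T\colon\Dd(\Ys)\to\Dd(\Ys')$ be $R$-linear, and extend it to a colimit-preserving functor on $\Dd_\qc$. For a commutative dg $R$-algebra $B$, it induces a functor $T_B$ on $B$-module objects, which commutes with restriction and extension of scalars. For $B=R/(f)$ the module objects form $\Dd_\qc(\Ys_0)$, where $i\colon\Ys_0\to\Ys$ is the zero fiber. In this case we write $T_0$ for $T_B$. Recall that $\Dd_\Sg(\Ys_0)=\Dd(\Ys_0)/\Perf(\Ys_0)$.

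\begin{lem}\label{lem:fiber}
The functor $T_0$ preserves bounded coherent complexes and perfect complexes, and so induces $\overline T\colon\Dd_\Sg(\Ys_0)\to\Dd_\Sg(\Ys'_0)$. This construction respects compositions, natural transformations, cones and adjunctions.
\end{lem}

\begin{proof}
A complex $E$ is bounded coherent if and only if $i_*E$ is, and $i_*T_0=Ti_*$. As $i$ is affine, $\Perf(\Ys_0)$ is the thick subcategory generated by $\Ld i^*\Dd(\Ys)$, and $T_0\Ld i^*=\Ld i^*T$. The last statement is formal.
\end{proof}

We will use three standard facts.
\begin{enumerate}
\item[(S1)] The skyscraper sheaf $\Os_y$ of a closed point of $\Ys_0$ vanishes in $\Dd_\Sg(\Ys_0)$ if and only if $\Ys_0$ is smooth at $y$.
\item[(S2)] If $U\subset\Ys_0$ is open and contains $\Sing(\Ys_0)$, then restriction gives $\Dd_\Sg(\Ys_0)\cong\Dd_\Sg(U)$. Indeed, $\Dd(U)$ is the quotient of $\Dd(\Ys_0)$ by the complexes supported outside $U$, and a complex is perfect as soon as it is perfect on $U$. Compare \cite{Or04}.
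\item[(S3)] If a hypersurface in a smooth variety has finitely many singular points, their skyscraper sheaves generate its category of singularities as a thick subcategory \cite{Or11}.
\end{enumerate}
Every equivariant object $N$ is a summand of the induced object $N\otimes\Cx G$. Hence, if $M_0$ is smooth outside the origin, (S3) shows that $\Dd^G_\Sg(M_0)$ is generated by
$$\kk=\Os_0\otimes\Cx G.$$

\section{McKay functors and their adjoints}\label{sec:adj}

Fix a resolution $\tau\colon Y\to X$. Write $\omega=\Os_Y(K)$, and let $s$ be the section of $\omega$ with divisor $K$. Since $K$ is effective and exceptional, $H^0(Y,\omega)=Rs$.

\begin{dfn}\label{dfn:mckay}
A \emph{McKay functor} is an $R$-linear functor $\Psi\colon\Dd^G(M)\to\Dd(Y)$ which becomes an equivalence after extension of scalars to the function field $\Cx(X)$.
\end{dfn}

For example, let $Z\subset Y\times_XM$ be the reduced main component, with projections $p$ to $Y$ and $q$ to $M$. Then $[\Rd p_*\Ld q^*(-)]^G$ is a McKay functor. If $Y$ is the main component of $G\text{-Hilb}(M)$, then $Z$ is the universal subscheme, and we recover the functor $\Psi$ of \cite{QV}.

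A McKay functor has the $R$-linear right adjoint $\Phi=\Rd\Hom(\Psi(A),-)$. It takes values in $\Dd^G(M)$ because $\tau$ is proper. To find the left adjoint, put $\mathbb D=\Rd\Hom_R(-,R)$. The ring $R$ is Gorenstein, and Grothendieck duality gives
$$\Rd\Hom_Y(E,F)\cong\mathbb D\Rd\Hom_Y(F,E\otimes\omega).$$
The same formula holds in $\Dd^G(M)$ without a twist, since $G\subset\SL(n,\Cx)$. Consequently
$$\Rd\Hom(E,\Psi N)\cong\mathbb D\Rd\Hom(N,\Phi(E\otimes\omega))\cong\Rd\Hom(\Phi(E\otimes\omega),N),$$
so $\Phi(-\otimes\omega)$ is left adjoint to $\Psi$. The units and counits of the two adjunctions give natural transformations
\begin{align*}
\alpha_N&\colon N\longrightarrow\Phi\Psi N\xrightarrow{\ \Phi(s)\ }\Phi(\Psi N\otimes\omega)\longrightarrow N,\\
\beta_E&\colon E\longrightarrow\Psi\Phi(E\otimes\omega)\longrightarrow E\otimes\omega.
\end{align*}

\begin{lem}\label{lem:trace}
There is $c\in\Cx^\times$ such that $\alpha=c$ and $\beta=c^{-1}s$ as $R$-linear natural transformations.
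\end{lem}

\begin{proof}
The kernel of the identity of $\Dd^G(M)$ is the bimodule $A$. The kernels of the identity of $\Dd(Y)$ and of $-\otimes\omega$ are $\Delta_*\Os_Y$ and $\Delta_*\omega$. All three lie in the heart of the standard t-structure on the relevant derived fiber product. Morphisms between them are therefore ordinary morphisms of bimodules or sheaves. So $\alpha$ is an element $c$ of the center of $A$, which is $R$, and $\beta=c's$ with $c'\in R$.

Now extend scalars to $\Cx(X)$ and trivialize $\omega$ by $s$. The functor $\Psi$ becomes an equivalence between two copies of $\Perf(\Cx(X))$. If $\eta,\epsilon$ are the unit and counit of $\Psi\dashv\Phi$, then $\epsilon^{-1},\eta^{-1}$ define an adjunction $\Phi\dashv\Psi$. Any other such adjunction differs from this one by an automorphism of $\Phi$. This is a scalar, which multiplies the counit and divides the unit. Hence $cc'=1$, and $c\in R^\times=\Cx^\times$.
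\end{proof}

By Lemma~\ref{lem:fiber} the same identities hold on the categories of singularities. We draw the consequences.

\begin{prop}\label{prop:split}
Let $\Psi$ be a McKay functor.
\begin{enumerate}
\item The functor $\bPsi$ is faithful.
\item If $\bPsi$ is essentially surjective, then \textup{(C)} holds.
\item If \textup{(C)} holds, then $\bPhi$ is both left and right adjoint to $\bPsi$. Both units are naturally split monomorphisms, and both counits are naturally split epimorphisms.
\item The functor $\bPsi$ is an equivalence if and only if it is fully faithful and \textup{(C)} holds.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\alpha$ is invertible, the unit $\id\to\bPhi\,\bPsi$ has a natural retraction.

(2) Let $y\in\Supp K\cap Y_0$, and choose $N$ with $\bPsi N\cong\Os_y$. The map $s\colon\Os_y\to\Os_y\otimes\omega$ is zero. By naturality $s$ is zero on $\bPsi N$, and so $\alpha_N=0$. Lemma~\ref{lem:trace} gives $N=0$. Thus $\Os_y=0$ in $\Dd_\Sg(Y_0)$, and $Y_0$ is smooth at $y$ by (S1).

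(3) The cone of $s\colon E\to E\otimes\omega$ is supported on $\Supp K\cap Y_0$, so it is perfect by (C). Hence $s$ is invertible on $\Dd_\Sg(Y_0)$ and identifies the two adjoints. Both $\alpha$ and $\beta$ are now invertible, which gives the four splittings.

(4) The conditions are necessary by (2). If they hold, then $\bPhi$ annihilates the cone of the counit $\bPsi\,\bPhi E\to E$, because $\bPsi$ is fully faithful. By (3) the functor $\bPhi$ is faithful, so this cone is zero.
\end{proof}

\section{Dependence on the superpotential}\label{sec:dep}

Proposition~\ref{prop:split} leaves us with the question of full faithfulness. We show next that this question sees only the linear part of $f$ as a function on $X$.

\begin{prop}\label{prop:cone}
For every McKay functor $\Psi$ there is a closed cone $\Vs\subset\mm/\mm^2$, possibly empty, with the following properties.
\begin{enumerate}
\item If $\bPsi$ is fully faithful for the superpotential $f$, then $[f]\notin\Vs$. The converse holds if $M_0$ is smooth outside the origin.
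\item One has $0\notin\Vs$ if and only if $\Psi$ is fully faithful over a neighborhood of the origin of $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T$ be the cone of the unit $\id\to\Phi\Psi$. Then $\bPsi$ is fully faithful if and only if $\overline T=0$. This implies that $T_0(\kk)$ is perfect on $M_0$, and by (S3) the converse holds when $M_0$ is smooth outside the origin.

Choose homogeneous generators $u_1,\dots,u_e$ of $\mm$ which give a basis of $\mm/\mm^2$. Let $B=R\langle\epsilon_1,\dots,\epsilon_e\rangle$ be the Koszul algebra, with $d\epsilon_i=u_i$. The map $B\to R/\mm$ makes $\kk$ a $B$-module. So $F=T_B(\kk)$ is a dg module over $S\otimes_RB$, whose cohomology has finite length and is supported at the origin. We forget the action of $G$, which does not affect perfectness. Then
$$V=\Cx\otimes_S^{\Ld}F$$
is a dg module with finite-dimensional cohomology over the exterior algebra on $\epsilon_1,\dots,\epsilon_e$. Truncating a minimal semifree resolution, we may take $V$ finite-dimensional. Identify $\mm/\mm^2$ with the span of the $\epsilon_i$, and set
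$$\Vs=\{\xi\in\mm/\mm^2: \text{the $\Zx/2$-graded complex $(V,d+\xi)$ is not acyclic}\}.$$
This set is closed by semicontinuity. It is a cone, as one sees by conjugating with the grading of $V$.

Write $f=\sum a_iu_i$ with $a_i\in R$. The Koszul algebra $R\langle\epsilon\rangle$, with $d\epsilon=f$, is quasi-isomorphic to $R/(f)$. It maps to $B$ by $\epsilon\mapsto\sum a_i\epsilon_i$, and $T_0(\kk)$ is obtained from $F$ by restriction of scalars. Therefore $T_0(\kk)$ is perfect if and only if
$$\Cx\otimes^{\Ld}_{S\langle\epsilon\rangle}F\cong\Cx\otimes^{\Ld}_{\Cx\langle\epsilon\rangle}V$$
has bounded cohomology. Here $\epsilon$ acts on $V$ as $\sum a_i(0)\epsilon_i=[f]$. Compute the right side with the standard periodic resolution of $\Cx$ over $\Cx\langle\epsilon\rangle$. In all sufficiently negative degrees the result is the $2$-periodic complex $(V,d+[f])$. This proves (1).

By construction, $0\notin\Vs$ means that $(V,d)$ is acyclic, that is, $T(\kk)=0$. Now $T(\kk)=T(A)\otimes_S^{\Ld}\Cx$, where $T(A)$ is the kernel of $T$, a complex of bimodules with cohomology finite over $R$. The origin is the only point of $M$ above the origin of $X$. By Nakayama's lemma, $T(\kk)=0$ if and only if $T(A)$ vanishes over a neighborhood of that point. This proves (2).
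\end{proof}

\section{Orbifold phases}\label{sec:phases}

Our aim now is to construct equivalences. The first step transfers an equivalence to $Y$ from any model that agrees with $Y$ near $\Sing(Y_0)$. Nothing is assumed about the superpotential on the rest of that model.

\begin{prop}\label{prop:transfer}
Let $\Xs$ be a model of $X$ with an $R$-linear equivalence $\Theta\colon\Dd^G(M)\to\Dd(\Xs)$. Suppose that a nonempty open set $U\subset Y$ containing $\Sing(Y_0)$ admits an open immersion into $\Xs$ over $X$. Then there is a McKay functor $\Psi$ such that $\bPsi$ is an equivalence.
\end{prop}

\begin{proof}
Take the closure of $U$ in $Y\times_X\Xs$, with projections $p$ to $Y$ and $q$ to $\Xs$. The map $p$ is proper, and it is an isomorphism over $U$. So $\Psi=\Rd p_*\Ld q^*\Theta$ is a McKay functor, and $\Psi(-)|_U\cong\Theta(-)|_U$ as $R$-linear functors.

Let $x$ be a closed point of $\Xs_0$ outside $U$, and put $N=\Theta_0^{-1}(\Os_x)$. The complex $\Psi_0N$ vanishes on $U_0=U\cap Y_0$, so it is perfect. By Proposition~\ref{prop:split}(1), $N$ is perfect, and hence so is $\Os_x$. Thus $\Sing(\Xs_0)\subset U$. By (S2), $\bPsi$ is the composite of the equivalences
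$$\Dd^G_\Sg(M_0)\cong\Dd_\Sg(\Xs_0)\cong\Dd_\Sg(U_0)\cong\Dd_\Sg(Y_0).\qedhere$$
\end{proof}

We next produce suitable models. Let $\gamma\in G$ have order $r$. Let $\lambda_\gamma\colon\Cx^\times\to\mathrm{GL}(M)$ be the one-parameter subgroup which acts with weight $a$ on the $e^{2\pi ia/r}$-eigenspace of $\gamma$, for $0\leq a<r$. The element $\gamma$ is \emph{junior} if $\det\lambda_\gamma(z)=z^r$. By Ito and Reid \cite{IR}, the exceptional prime divisors of discrepancy zero over $X$ correspond bijectively to the junior conjugacy classes. The order of $\varphi\in R$ along the divisor $E_\gamma$ is the order in $t$ of $\varphi(\lambda_\gamma(t^{1/r})x)$.

\begin{prop}\label{prop:git}
Let $X'\to X$ be a projective birational morphism, with $X'$ normal and $\Qx$-factorial. Suppose that its exceptional divisors are $E_{\gamma_1},\dots,E_{\gamma_m}$, where the $\gamma_j$ are central junior elements. Then $X'$ is the coarse space of a model $\Xs$ which admits an $R$-linear equivalence $\Dd^G(M)\cong\Dd(\Xs)$. The map $\Xs\to X'$ is an isomorphism over the smooth locus of $X'$.
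\end{prop}

\begin{proof}
If $m=0$, then $X'=X$ and we take $\Xs=[M/G]$. Assume $m>0$, and let $r_j$ be the order of $\gamma_j$. The subgroups $\lambda_{\gamma_j}$ commute with $G$ and with one another. Let $W=M\times\Cx^m$, with coordinates $t_1,\dots,t_m$ on the second factor. Let $\Gamma\subset\SL(W)$ be generated by $G$ and by the torus $\Gamma^\circ$ of transformations
$$(x,t)\longmapsto\Big(\prod_j\lambda_{\gamma_j}(z_j)\,x,\ z_1^{-r_1}t_1,\dots,z_m^{-r_m}t_m\Big).$$
This torus is central in $\Gamma$. The group $\Gamma$ is transitive on $(\Cx^\times)^m$ with stabilizer $G$, so $[M\times(\Cx^\times)^m/\Gamma]=[M/G]$.

For $a\in\Zx^m$, the polynomials on $W$ which transform like $t^a$ are
$$t^a\,\varphi\Big(\prod_j\lambda_{\gamma_j}(t_j^{1/r_j})\,x\Big),\qquad \varphi\in R,\quad \ord_{E_{\gamma_j}}\varphi+a_j\geq0\ \text{ for all }j.$$
They form the space $H^0(X',\sum a_jE_{\gamma_j})$. Let $W(a)$ be the semistable locus for this character, and put $\Xs_a=[W(a)/\Gamma]$. If $a$ lies on no hyperplane spanned by weights of $\Gamma^\circ$, then $\Xs_a$ is a model of $X$. If all $a_j$ are positive, then $\Xs_a=[M/G]$.

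The class group of $X$ is finite and $X'$ is $\Qx$-factorial. So the ample divisors $\sum a_jE_{\gamma_j}$ fill a nonempty open cone. For a general $a$ in it, the stack $\Xs=\Xs_a$ has coarse space $X'$. Its stabilizers act faithfully on tangent spaces, with determinant one, and hence contain no reflections. By the Chevalley-Shephard-Todd theorem they are trivial over the smooth locus of $X'$.

It remains to compare the categories $\Dd(\Xs_a)$. Join two general values of $a$ by a general segment. Let $a_0$ be a point where it crosses one of the hyperplanes, and let $a_\pm$ be nearby points on the two sides. Let $\lambda$ be a one-parameter subgroup of $\Gamma^\circ$ orthogonal to the hyperplane. With a suitable choice of sign, $W(a_+)$ is obtained from $W(a_0)$ by deleting the common zeros of the coordinates of positive $\lambda$-weight, and $W(a_-)$ by deleting those of the coordinates of negative weight. As $\Gamma\subset\SL(W)$, the sums of the positive and of the negative weights are $w$ and $-w$ for some $w>0$.

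Let $\mathscr G\subset\Dd^\Gamma(W(a_0))$ be the thick subcategory generated by the bundles $\Os\otimes\rho$, where $\rho$ is an irreducible representation of $\Gamma$ of $\lambda$-weight in $[0,w)$. The set $W(a_0)$ is covered by affine sets on which a $\lambda$-invariant monomial is inverted. On each of them the local cohomology of $\Os$ along a deleted locus has all its weights $\leq-w$, or all $\geq w$. Hence both restrictions $\mathscr G\to\Dd(\Xs_{a_\pm})$ are fully faithful.

The bundles $\Os\otimes\rho$, for all $\rho$, generate $\Dd(\Xs_{a_\pm})$. The Koszul complex on the coordinates of positive, respectively negative, weight is equivariant and is exact on $W(a_\pm)$. Its end terms are line bundles whose weights differ by $w$, and its other terms have weights strictly in between. By induction on the weight, every $\Os\otimes\rho$ lies in the image of $\mathscr G$. So both restrictions are $R$-linear equivalences.
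\end{proof}

\section{McKay correspondence for Landau-Ginzburg models}

We can now assemble the preceding results.

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) is Proposition~\ref{prop:split}(2). Part (d) follows from Propositions~\ref{prop:split}(4) and~\ref{prop:cone}(1).

For (c), recall the following fact \cite[Lemma~2.10]{BDS}. If the counit of an adjunction between idempotent complete additive categories has a natural section, then the associated monad is separable, and the source of the right adjoint is its category of modules. By Proposition~\ref{prop:split}(3) this applies to both adjunctions.

For (e), note that $f\in\mm^2$ implies $\tau^{-1}(0)\subset\Sing(Y_0)$. By (a), $K$ misses $\tau^{-1}(0)$, so $\tau$ is crepant over a neighborhood of the origin. By Proposition~\ref{prop:cone}, $\Psi$ is fully faithful over a smaller neighborhood. There $\beta$ is invertible, so $\Phi$ is faithful, and $\Psi$ is an equivalence.

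It remains to prove (b). Choose a nonempty quasi-projective open set $U\supset\Sing(Y_0)$, and remove from it the exceptional prime divisors that miss $\Sing(Y_0)$. By (C), $U$ is disjoint from $K$. Embed $U$ as an open subset of a smooth variety $Y'$ projective over $X$. Let $\Delta$ be the sum of the exceptional prime divisors of $Y'$ that miss $U$. It contains the support of $K_{Y'/X}$.

For small rational $\delta\geq0$ the pair $(Y',\delta\Delta)$ is klt. Since $Y'\to X$ is birational, its minimal model program with scaling over $X$ terminates \cite{BCHM}. Every contracted curve lies in the transform of the effective divisor $K_{Y'/X}+\delta\Delta$. So $U$ remains an open subset of the resulting $\Qx$-factorial variety $X'$. By the negativity lemma, all components of that divisor are contracted.

Suppose that the junior elements in question are central, and take $\delta>0$. The exceptional divisors of $X'$ are exactly those that meet $U$. They are of the form $E_\gamma$ with $\gamma$ central, so Propositions~\ref{prop:git} and~\ref{prop:transfer} apply.

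Suppose that $n\leq3$, and take $\delta=0$. Then $X'$ is a terminal crepant model. It is connected by flops to $G\text{-Hilb}(M)$, and is therefore smooth \cite{Kol}. The equivalence of \cite{BKR} and the flop equivalences of \cite{Bri,Che} have kernels on fiber products over $X$. So Proposition~\ref{prop:transfer} applies with $\Xs=X'$.
\end{proof}

For the $G$-Hilbert scheme we obtain a converse to the theorem of \cite{QV}. Here $Y$ is not assumed to be smooth. The universal subscheme is flat over $Y$, so $\Psi$ takes values in $\Perf(Y)$, and $\bPsi$ is defined as in Lemma~\ref{lem:fiber}.

\begin{cor}\label{cor:hilb}
Let $Y$ be the main component of $G\text{-}\mathrm{Hilb}(M)$, and suppose that $\bPsi$ is an equivalence for one nonzero $f\in\mm$. Then $Y$ is smooth. If $G$ acts freely outside the origin, then $\tau$ is crepant. If $f\in\mm^2$, then \textup{(A)} holds, whatever the group $G$.
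\end{cor}

\begin{proof}
Perfect complexes on $Y_0$, and objects in the image of $\Psi_0$, have perfect direct images on $Y$. By essential surjectivity the same holds for all objects of $\Dd(Y_0)$, including the skyscraper sheaves. Hence $Y$ is smooth along $\tau^{-1}(0)$. Scalar multiplication acts on $Y$ and contracts $X$ to the origin, so $Y$ is smooth. The last assertion follows from Theorem~\ref{main}(e) by the same scaling argument.

Suppose that $G$ acts freely outside the origin, and that $E$ is a component of $K$. Then $E\subset\tau^{-1}(0)$, so $E$ is a component of $Y_0$. The fiber $\tau^{-1}(0)$ is connected and meets the strict transform of $M_0/G$. Therefore $E$ meets another component of $Y_0$. This contradicts (C).
\end{proof}

Next we use Theorem~\ref{main}(c) to obtain an equivalence with no condition on the junior elements and no projectivity.

\begin{thm}\label{thm:quadratic}
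Let $f$ be a nondegenerate quadratic form invariant under $G$, and let $\tau\colon Y\to X$ be any crepant resolution. Then $\Dd_\Sg(Y_0)$ and $\Dd^G_\Sg(M_0)$ have equivalent idempotent completions.
\end{thm}

\begin{proof}
We work with idempotent completions throughout. At a singular point of a hypersurface, the $\Zx/2$-graded endomorphism algebra of the skyscraper sheaf in the category of singularities is the Clifford algebra of the Hessian. This is computed from the Koszul matrix factorization; see \cite{Dyc}. Let $\Cl_n$ be the Clifford algebra of $f$, and let $\mathscr C$ be its category of finite-dimensional $\Zx/2$-graded modules.

The generator $\kk$ has endomorphism algebra $\Cl_n*G$. Lifting the elements of $G$ to the spin group identifies this algebra with $\Cl_n\otimes\Cx^\sigma[G]$, where $\sigma$ is the cocycle of the spin cover. So $\Dd_\Sg^G(M_0)$ is semisimple. It is the sum of $\nu$ copies of $\mathscr C$, where $\nu$ is the number of simple $\Cx^\sigma[G]$-modules.

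The number $\nu$ is the sum over commuting pairs $(\gamma,\gamma')$ of the commutator $\pm1$ of their lifts, divided by $|G|$. Let $d(\gamma,\gamma')$ be the dimension of the common fixed space of such a pair. Its orthogonal complement is a sum of planes on which both elements are rotations, together with at most one three-dimensional space on which they generate the diagonal Klein four-group. The lifts anticommute exactly when that space occurs. Hence
\begin{equation}\label{eq:count}
\nu=\frac1{|G|}\sum_{\gamma\gamma'=\gamma'\gamma}(-1)^{n-d(\gamma,\gamma')}.
\end{equation}

Choose a McKay functor, and let $\zeta$ be a natural section of the counit $\epsilon\colon\bPsi\,\bPhi\to\id$. Let $u$ be a morphism in $\Dd_\Sg(Y_0)$. By semisimplicity there is $v$ with $\bPhi(u)\,v\,\bPhi(u)=\bPhi(u)$. Then $v'=\epsilon\,\bPsi(v)\,\zeta$ satisfies $uv'u=u$, by naturality. A nonzero vector in the radical of a quadratic form has no such property in the Clifford algebra. So every singular point of $Y_0$ is an ordinary double point.

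If $y\in Y_0$ does not lie over the origin, then $\bPhi\Os_y=0$, and hence $\Os_y=0$. Thus the singular points lie in $\tau^{-1}(0)$. By (S3), $\Dd_\Sg(Y_0)$ is the sum of $\nu'$ copies of $\mathscr C$, where $\nu'$ is their number.

To find $\nu'$, we compute the Euler characteristic $\chi$ of the nearby cycles of $g$ along $\tau^{-1}(0)$ in two ways. The Milnor fiber of an ordinary double point is homotopy equivalent to a sphere of dimension $n-1$, so
$$\chi=\chi(\tau^{-1}(0))+(-1)^{n-1}\nu'.$$
On the other hand, nearby cycles commute with proper direct image. By \cite{Bat,DL}, the Euler characteristic of a fiber of $\tau$ is the number of conjugacy classes of the corresponding stabilizer. So $\chi$ is the orbifold Euler characteristic of the Milnor fiber of $f$, and
$$\chi=\frac1{|G|}\sum_{\gamma\gamma'=\gamma'\gamma}\big(1-(-1)^{d(\gamma,\gamma')}\big),\qquad \chi(\tau^{-1}(0))=\frac1{|G|}\sum_{\gamma\gamma'=\gamma'\gamma}1.$$
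Comparing with \eqref{eq:count} gives $\nu'=\nu$.
\end{proof}

We close with two examples in which no crepant resolution exists. In both, $X$ has a stratum whose transversal singularity is a nontrivial quotient singularity with no junior elements. A crepant resolution would be small there, which is impossible because $X$ is $\Qx$-factorial. Both examples are orbifold phases of Calabi-Yau hypersurfaces, as in \cite{Or09}.

First let $G=\frac16(1,1,1,1,2)$, with coordinates $x_1,\dots,x_4,z$. The transversal singularity along the $z$-axis is $\frac12(1,1,1,1)$. Let $\Xs$ be the total space of $\Os(-6)$ over the stack $\Px(1,1,1,1,2)$, and let $X'$ be its coarse space. The singular locus of $X'$ is a line. Over $z\neq0$ we have $X'=(\Cx^4/\pm1)\times\Cx$. Let $Y$ be the blow-up of that line. Up to permutations of the $x_i$, it is covered by two charts, with coordinates
$$\big(x_i/x_1,\ z/x_1^2,\ x_1^6\big)\qquad\text{and}\qquad\big(x_i/x_1,\ u=x_1^2/z,\ t=z^3\big),\qquad i=2,3,4.$$
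These parametrize the clusters with bases $\{1,x_1,\dots,x_1^5\}$ and $\{1,x_1\}\cdot\{1,z,z^2\}$. So $Y$ is the main component of the $G$-Hilbert scheme. A Jacobian computation gives $K=\{u=0\}$.

Let $\Rs=\Psi(A)$ be the tautological bundle. Away from $K$ it is the bundle $\mathscr T=\bigoplus_{j=0}^5\Os(j)$ on $\Xs$, which has no higher self-extensions. Over $z\ne0$, the variety $Y$ is the product of $\Cx$ with the total space of $\Os_{\Px^3}(-2)$, and $\Rs$ is a sum of copies of $\Os$ and $\Os(1)$. On this total space $\Os(l)$ has no higher cohomology for $|l|\leq1$, and its sections are the polynomials on $\Cx^4$ of the parity of $l$. It follows that $\mathscr End(\Rs)$ and $\mathscr End(\mathscr T)$ have the same derived direct image on $X'$. Hence $\Psi$ is fully faithful, and $\Vs=\varnothing$. By Theorem~\ref{main}(e), $\Psi$ is not an equivalence.

For $f=x_1^6+\dots+x_4^6+z^3$ we have
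$$g=t\,\Big(1+u^3\big(1+\textstyle\sum_{i=2}^4(x_i/x_1)^6\big)\Big),$$
so $\partial g/\partial t=1$ along $K$. Condition (C) holds, and \emph{the functor $\bPsi$ of \cite{QV} is an equivalence although both parts of \textup{(A)} fail}. If $z^3$ is replaced by $z^6$, then $Y_0$ is singular along $u=t=0$, and no McKay functor induces an equivalence.

Finally, let $p\geq5$ be prime. Let $G\subset\SL(p,\Cx)$ be the Heisenberg group of order $p^3$, and take $f=\sum x_i^p$. Each non-central element has every $p$-th root of unity as an eigenvalue, so the only junior element is scalar. Let $X'$ be the quotient of the total space of $\Os_{\Px^{p-1}}(-p)$ by $(\Zx/p)^2$. Its singular points lie over the eigenlines of the non-central elements. Such a line is a coordinate axis, or is spanned by a vector whose entries are $p$-th roots of unity, so $f$ does not vanish on it. Near these fibers $X'$ is therefore the product of an isolated singularity with a line on which $f$ is the coordinate. Resolving the first factor gives a projective resolution $Y$ that satisfies (C). By Theorem~\ref{main}(b), $\Dd_\Sg(Y_0)\cong\Dd^G_\Sg(M_0)$.

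\end{document}
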